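\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\imra}{\looparrowright}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gtop}{g_{\mathrm{top}}}
\newcommand{\gsing}{g_{\mathrm{sing}}}
\DeclareMathOperator{\km}{km}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repSET}{Theorem \ref{thm:SET}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

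\begin{document}

\title{Embedding surfaces in $4$-manifolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K40, 57N35}
\keywords{Surface embedding theorem, good groups, capped gropes, minimal genus}

\begin{abstract}
We prove an embedding theorem for surfaces with dual spheres in $4$-manifolds with arbitrary fundamental group. The usual requirement that the group be good is replaced by the weaker one that each component of the surface carries the group up to a good quotient. It follows that in every oriented $4$-manifold whose fundamental group has $r$ generators, the locally flat genus of a class with a dual sphere exceeds its singular genus by at most $r+1$. This is sharp to within one.
\end{abstract}
\maketitle

\section{Introduction}

When can a map of a surface to a topological $4$-manifold be deformed to an embedding? We take up this question for $4$-manifolds whose fundamental group lies outside the scope of Freedman's theory. All embeddings and immersions in this article are locally flat.

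Most positive answers rest on the disc embedding theorem \cite{F,FQ,PRT}, which requires dual spheres and a \emph{good} ambient fundamental group. Under these two hypotheses, Kasprowski, Powell, Ray and Teichner \cite{KPRT} answered the question for all compact surfaces. Groups of subexponential growth are good \cite{FT,KQ}, and Krushkal \cite{Kr} has recently shown that all amenable groups are. In the other direction, a preprint of OpenAI \cite{OA} disproves the disc embedding conjecture and deduces that no group with a nonabelian free subgroup is good. So the hypothesis on the group cannot just be deleted, and it is false for groups as basic as those of hyperbolic surfaces and hyperbolic $3$-manifolds.

For such groups few tools remain. Norman's trick \cite{No} needs a dual sphere that is already embedded and framed. Stable results such as \cite{Bo} change the $4$-manifold. The theorems in \cite[Chapter~6]{FQ} and \cite{KQ,CP} assume that the relevant double point loops are trivial or generate a good group. We show that none of this is needed when the \emph{surface} has enough fundamental group. Since this can be arranged by adding a fixed number of tubes, we obtain embedding results in all $4$-manifolds with finitely generated fundamental group.

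\begin{convention}\label{conv}
Let $M$ be a connected topological $4$-manifold with fundamental group $\pi$ and universal cover $\wt M$. Let $\Sigma$ be a compact surface with components $\Sigma_1,\dots,\Sigma_m$, and let $F=\{f_i\}\colon(\Sigma,\partial\Sigma)\imra(M,\partial M)$ be a generic immersion. We write $H_i\leq\pi$ for the image of $\pi_1(\Sigma_i)$, which is defined up to conjugacy.
\end{convention}

Boundaries may be empty and $M$ may be noncompact. Orientability is assumed only where stated.

\begin{definition}
A subgroup $H\leq\pi$ is \emph{co-good} if it contains a normal subgroup $N$ of $\pi$ such that $\pi/N$ is good.
\end{definition}

In any group, the whole group is co-good. So is every subgroup of finite index, and every subgroup containing a term of the derived series. In a good group every subgroup is co-good.

We recall the two obstructions from \cite{KPRT}. The \emph{self-intersection number} $\mu(F)$ vanishes exactly when the double points of $F$ can be paired by Whitney discs. The \emph{Kervaire--Milnor invariant} $\km(F)\in\Z/2$ vanishes exactly when, after finger moves on $F$, they can be paired by framed immersed Whitney discs with disjointly embedded boundaries and with interiors disjoint from $F$.

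\begin{theorem}[Surface embedding theorem]\label{thm:SET}
Let $F$ be as in Convention~\ref{conv}. Suppose that every $H_i$ is co-good and that $F$ has algebraically dual spheres $G=\{g_i\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item Both $\mu(F)$ and $\km(F)$ vanish.
\item $F$ is regularly homotopic, relative to $\partial\Sigma$, to an embedding that has geometrically dual spheres in the classes $[g_i]\in\pi_2(M)$.
\end{enumerate}
\end{theorem}

For good $\pi$ this is \cite[Theorem~1.2]{KPRT}. Nothing is assumed about the framings or the double points of the dual spheres. For discs and spheres $H_i$ is trivial and the theorem says nothing new; this is the case in which the counterexample of \cite{OA} lies.

Here is the idea. Each branch of a capped grope of height $n$ has $2^n$ caps. If sufficiently few group elements occur at the double points of the caps, a pigeonhole argument of Freedman--Teichner and Krushkal--Quinn removes those elements. The difficulty is that raising the height creates new group elements, exponentially many in a free group. We stop this growth altogether. Push the double points down the grope and across its boundary, so that they become intersections with $F$. Each of these can be tubed into a dual sphere along an arc in $F$, and the arc is ours to choose. If $F$ is connected and $\pi_1$-surjective, then its pullback to $\wt M$ is connected, so all the tubes can be led to \emph{the same lift} of the dual sphere. Only the group elements of that sphere remain, however tall the grope.

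The combinatorial computation of $\km(F)$ in \cite{KPRT} is valid for all groups. It uses the notion of a \emph{$b$-characteristic} immersion. For these, the mod $2$ count $t(F)$ of intersections between $F$ and the interiors of framed Whitney discs is an invariant. For $\pi_1$-surjective maps the answer is therefore particularly simple.

\begin{corollary}\label{cor:onto}
Let $F$ be as in Convention~\ref{conv}, with $M$ and $\Sigma$ oriented and $\Sigma$ connected. Suppose that $F$ is $\pi_1$-surjective and has integral intersection number one with some sphere. Add local cusps so that the signs of the double points of $F$ sum to zero. Then $F$ fails to be homotopic, relative to $\partial\Sigma$, to an embedding if and only if it is $b$-characteristic and $t(F)=1$.
\end{corollary}

\subsection{The minimal genus problem}

Let $M$ be oriented and let $K$ be either empty or an oriented knot in $\partial M$. For $x\in H_2(M,K;\Z)$ with $\partial x=[K]$, let $\gtop(x)$ be the least genus of a connected oriented embedded surface with boundary $K$ representing $x$. Let $\gsing(x)$ be the same minimum over all continuous maps, which is a homotopy theoretic quantity. A \emph{dual sphere} for $x$ is a class $a\in\pi_2(M)$ with $x\cdot a=1\in\Z$. We call $x$ \emph{$s$-characteristic} if $x\cdot b\equiv b\cdot b\pmod 2$ for all $b\in\pi_2(M)$.

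\begin{theorem}\label{thm:genus}
Let $M$ be a connected oriented $4$-manifold whose fundamental group is generated by $r$ elements. If $x$ has a dual sphere, then
\[
\gsing(x)\leq\gtop(x)\leq\gsing(x)+r+1.
\]
If $x$ is not $s$-characteristic, then $r+1$ can be replaced by $r$.
\end{theorem}

Example~\ref{ex:sharp} gives, for every $r$, a class with a dual sphere for which $\gsing(x)=0$ and $\gtop(x)\geq r$. Without a dual sphere the difference is unbounded already in $\CP^2$ \cite{Ro}. The case $r=0$ of the next corollary is the theorem of Lee and Wilczy\'nski \cite{LW} that primitive classes are represented by tori.

\begin{corollary}\label{cor:primitive}
Let $M$ be closed and oriented. Suppose that $\pi$ has $r$ generators and $H_2(\pi;\Z)=0$. Then every class that is primitive in $H_2(M;\Z)/\mathrm{torsion}$ is represented by an embedded surface of genus at most $r+1$.
\end{corollary}

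When the minimal singular surfaces already carry most of the group, we can be more precise.

\begin{corollary}\label{cor:surface-group}
Let $M$ be oriented, with $\pi$ the fundamental group of the closed oriented surface $R$ of genus $h\geq1$. Suppose that $x\in H_2(M;\Z)$ has a dual sphere and maps to $n[R]\in H_2(\pi;\Z)$, where $n\geq1$. Then
\[
n(h-1)+1\leq\gtop(x)\leq n(h-1)+3.
\]
Suppose that $n=1$, and represent $x$ by $F\colon R\imra M$ with $\mu(F)=0$. If $x$ is not $s$-characteristic then $\gtop(x)=h$. Otherwise $F$ is $b$-characteristic and $\gtop(x)=h+t(F)$.
\end{corollary}

For example, in any $4$-manifold homotopy equivalent to an oriented $S^2$-bundle over $R$, the class of every section is represented by an embedding of $R$.

We also find that the failure of the disc embedding theorem is limited in extent. The genus below does not depend on the number or the complexity of the discs.

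\begin{corollary}\label{cor:DET}
Let $M$ be oriented and suppose that $\pi$ has $r$ generators. Let $F$ be a generic immersion of a union of discs, with framed algebraically dual spheres satisfying $\lambda(g_i,g_j)=0=\mu(g_i)$ for all $i,j$. Then the boundary circles of $F$ bound disjointly embedded orientable surfaces of genus $r$ with geometrically dual spheres.
\end{corollary}

\subsection{An application to knot theory}

For a closed oriented $4$-manifold $M$ and a knot $K\subseteq S^3$, let $g_M(K)$ be the least genus of an embedded orientable surface in $M\sm\mathring D^4$ with boundary $K$. For simply connected $M$ other than $S^4$ it is at most one \cite[Section~1.5]{KPRT}. A uniform bound persists for all fundamental groups.

\begin{corollary}\label{cor:knots}
Let $M$ be closed and oriented, and suppose that some spherical class is primitive in $H_2(M;\Z)/\mathrm{torsion}$. Then $g_M$ is bounded on the set of all knots. If $\pi$ has $r$ generators and two spherical classes have intersection number one, then $g_M(K)\leq r+1$ for every $K$.
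\end{corollary}

\subsection*{Outline of the paper}
Section~\ref{sec:gropes} collects what we need about capped gropes. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:SET}; the new step is Lemma~\ref{lem:key}. In Section~\ref{sec:applications} we deduce the other results and give the example showing sharpness.

\section{Capped gropes and their double points}\label{sec:gropes}

We freely use topological normal bundles and transversality \cite[Sections~9.3 and~9.5]{FQ}, as well as tubing, boundary twisting and local cusps \cite[Chapter~1]{FQ}. General references for this section are \cite[Chapter~2]{FQ} and \cite{DET}.

\subsection{Systems of capped gropes}

A \emph{capped grope of height $0$} is a disc. For $n\geq1$, a \emph{capped grope of height $n$} is built from a compact connected oriented surface with one boundary circle, the \emph{base}, by attaching a capped grope of height $n-1$ to each curve of a symplectic basis. It thus has $n$ \emph{stages} of surfaces, whose union is the \emph{body}, followed by discs, the \emph{caps}. In height $0$ the body is empty, and the disc serves as both base and cap. Adding trivial tubes if necessary, we assume that the surfaces in the body have positive genus. Capped gropes are simply connected.

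\begin{definition}
A \emph{system of height $n$} in a $4$-manifold is a map $\C$ of a finite disjoint union of capped gropes of height $n$ whose only singularities are transverse double points between interiors of caps, and which is \emph{framed}, meaning that it extends to an immersion of the standard $4$-dimensional thickenings.

We say that $\C$ \emph{can be replaced} by a system with some property if every neighbourhood of $\C$ contains such a system that agrees with $\C$, including the framing, near the boundary.
\end{definition}

The part of a system above its first $k$ stages becomes a system in its own right after a thin neighbourhood of those stages is deleted. We use three standard operations.

\begin{itemize}
\item \emph{Pushing down.} Suppose a sheet meets a cap or a surface of the body. A finger move across the boundary of that cap or surface trades the intersection point for two intersections with the stage below. Repeating this, we reach the base.
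\item \emph{Surgery.} A cap can be used to remove a handle from the surface to which it is attached, by gluing in two parallel copies of the cap. Whatever was attached to the dual curve is discarded.
\item \emph{Contraction and push off} \cite[Section~2.3]{FQ}. A dual pair of caps can be used to remove a handle symmetrically, using two oppositely oriented copies of each. Other sheets that met these caps can then be made disjoint from the result, by finger moves supported near the caps. The only new double points among these sheets are between a sheet that met one cap and a sheet that met the dual cap.
\end{itemize}

By \emph{height raising} \cite[Section~2.7]{FQ}, a system of height $2$ can be replaced by one of any greater height.

The defining property of a good group $\Gamma$ is used in the following form \cite{FT}, \cite[Definition~3.2]{PRT}. Given a system consisting of one capped grope of height $2$, and a homomorphism from the fundamental group of its image to $\Gamma$, the system can be replaced by a disc whose double point loops lie in the kernel. Subgroups and finite products of good groups are good \cite{FT}.

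Freedman's infinite construction enters only through the next theorem, which is Cha and Powell's formulation of the argument in \cite{FQ}. We need only the case in which the images are trivial.

\begin{theorem}[{\cite[Theorem~3.4]{CP}}]\label{thm:CP}
Let $\C$ be a system of height at least $2$ in a $4$-manifold $X$, with boundary in $\partial X$. Let $\nu\C$ be a regular neighbourhood and let $\C_1$ be the union of the bases. Suppose that, for every basepoint, the image of $\pi_1(\nu\C\sm\C_1)\to\pi_1(X\sm\C_1)$ is good. Then $X$ contains disjoint flat embedded discs with the same framed boundary as $\C$.
\end{theorem}

\subsection{Labels}

A \emph{lifted system} is a system $\C$ in $M$ together with a lift $\wt\C$ to $\wt M$. If $y$ and $\bar y$ are the two preimages of a double point, the \emph{label} of $y$ is the deck transformation $s(y)\in\pi$ determined by
\[
\wt\C(y)=s(y)\cdot\wt\C(\bar y).
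\]
Labels of a lifted collection of immersed spheres are defined in the same way. When we replace a lifted system we keep the lift of its boundary. Parallel copies of a double point then have the same labels as the original. If all labels are trivial, then every loop in the image of $\C$ lifts to a loop in $\wt M$, so it is null-homotopic in $M$.

The first lemma is the usual use of goodness, applied to a quotient of $\pi$.

\begin{lemma}\label{lem:normal}
Let $N\trianglelefteq\pi$ with $\pi/N$ good, and let $n\geq2$. Every system of height $2$ in $M$ can be replaced by a system of height $n$ whose members have pairwise disjoint images and whose labels, for any lift, lie in $N$.
\end{lemma}

\begin{proof}
Raise the height to $5$. Contract the surfaces of the top stage one at a time, at each step pushing off the caps of the surfaces not yet contracted. This gives a system of height $4$ whose caps are pairwise disjoint. The capped gropes of height $2$ attached to its second stage are therefore pairwise disjoint. Since $\pi/N$ is good, we can replace them by pairwise disjoint discs whose double point loops lie in $N$.

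We now have a system of height $2$ whose members have disjoint regular neighbourhoods. The fundamental group of each neighbourhood is generated by conjugates of double point loops, so it maps into $N$. Raise the height to $n$ inside these neighbourhoods.
\end{proof}

The second lemma is a version, for several gropes at once, of the pigeonhole argument behind the theorem on subexponential growth \cite{FT,KQ}. The proof uses the splitting technique of \cite{KQ}.

\begin{lemma}\label{lem:pigeon}
Let $\C$ be a lifted system of height $n$ whose labels lie in a finite set $\Lambda\subseteq\pi$ with $1\in\Lambda$ and $2|\Lambda|\leq2^n$. Then $\C$ can be replaced by a system of discs all of whose labels are trivial.
\end{lemma}

\begin{proof}
At each double point with nontrivial labels, declare one preimage to be positive and the other negative. The \emph{type} of such a preimage is its label together with its sign. Preimages with trivial label have \emph{neutral} type. There are fewer than $2^n$ types. Parallel copies of a point inherit its type.

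We first arrange that every surface above the base has genus one, and that each cap contains points of at most one type. Recall the splitting move \cite[Section~2]{KQ}. Let $A$ and $B$ be the capped gropes attached to a dual pair of curves on a surface. Suppose an arc in the base of $A$ divides $A$ into two capped gropes $A_1$ and $A_2$. Tubing the surface along this arc replaces the dual pair $(A,B)$ by two dual pairs $(A_1,B_1)$ and $(A_2,B_2)$, where $B_1$ and $B_2$ are parallel copies of $B$.

Work downwards from the top stage. For a dual pair of caps, split the first into pieces containing one type each, and then do the same to every copy of the second. For a dual pair at a lower stage, split the first member into pieces whose base has genus one, and then do the same to every copy of the second. All new double points are parallel copies of existing ones, so caps that have been treated keep a single type. After finitely many moves we reach the desired form.

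Each genus one summand of a base is now the root of a binary tree of genus one surfaces with $2^n$ caps. Give neutral type to caps without double points. In each tree, choose two caps of the same type, and let $\tau$ be the genus one surface at which the paths from the root to these caps diverge. Discard everything that is not on the two paths. By successive surgeries down the paths, we equip $\tau$ with a dual pair of caps, all of whose double point preimages have the chosen type. Call $\tau$ positive, negative or neutral accordingly.

The caps of the positive surfaces are embedded and have disjoint interiors, since they meet only caps of negative surfaces. Contract every positive $\tau$ and push off all sheets meeting its caps. This removes all the old double points with nontrivial labels. Consider two sheets pushed off the same $\tau$, and let $s$ be the label of $\tau$. The $s$-translates of the chosen lifts of both sheets meet the chosen lift of the capped surface $\tau$, and the finger moves take place near it. Hence new intersections between the two sheets lift to intersections between these $s$-translates, and have trivial labels.

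All labels are now trivial. Surger each remaining $\tau$ along one of its caps, and continue with surgeries down the paths to the roots. This turns each base into a framed disc, and creates only parallel copies of existing double points.
\end{proof}

\section{The proof of the surface embedding theorem}\label{sec:proof}

\subsection{Ingredients}

We will use the following results of \cite{KPRT}. None of them involves a hypothesis on $\pi$.

\begin{theorem}[{\cite[Theorem~1.6, Corollary~1.8, Section~2, Proposition~3.1 and Lemma~4.2]{KPRT}}]\label{thm:KPRT}
Let $F$ be as in Convention~\ref{conv}, with algebraically dual spheres $G$.
\begin{enumerate}[(a)]
\item\label{it:inv} Both $\mu(F)$ and $\km(F)$ are invariant under regular homotopy relative to the boundary.
\item\label{it:casson} After a regular homotopy of $F$ and $G$, the spheres $G$ are geometrically dual to $F$.
\item\label{it:framed} If $\mu(F)=0$ and the spheres $G$ are framed, then $\km(F)=0$.
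\item\label{it:t} If $\mu(F)=0$ and $\Sigma$ is connected, then $\km(F)=t(F)$ when $F$ is $b$-characteristic, and $\km(F)=0$ otherwise.
\item\label{it:torus} If $\mu(F)=0$ and $\Sigma$ is connected, then the connected sum of $F$ with an unknotted torus has vanishing Kervaire--Milnor invariant.
\end{enumerate}
\end{theorem}

Until the end of the proof of Proposition~\ref{prop:whitney} we assume the following. The spheres $G$ are geometrically dual to $F$. The double points of $F$ are paired by framed immersed Whitney discs $\W=\{W_\ell\}$, with disjointly embedded boundaries and with interiors disjoint from $F$.

\begin{definition}
A \emph{Whitney system} is a system $\C=\{C_\ell\}$ that agrees with $\W$, including the framing, near the boundary, and is otherwise disjoint from $F$.
\end{definition}

Thus $\W$ is a Whitney system of height $0$. Our first task is to raise its height to $2$ while keeping the dual spheres out of the way. This uses only standard moves from the proof of the disc embedding theorem; compare \cite{PRT}.

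\begin{construction}\label{con:S}
Let $\C$ be a Whitney system whose body is disjoint from $G$. Let $T_\ell$ be a small Clifford torus at one of the two double points on $\partial W_\ell$. It is disjoint from $F$ and $G$, and meets $\C$ in a single point $q_\ell$, on the base of $C_\ell$. The torus is capped by two meridional discs of $F$. Tube these into parallel copies of spheres in $G$, using thin tubes along arcs in $F$ that avoid the Whitney arcs. The resulting caps miss $F$ and the body of $\C$. Contract to obtain a sphere $S_\ell$ disjoint from $F$, which meets the body of $\C$ at most in $q_\ell$.

A lift of $S_\ell$ to $\wt M$ is homologous to a lift of $T_\ell$, because each cap is used twice with opposite orientations. As $T_\ell$ lies in a ball, $[S_\ell]=0$ in $H_2(\wt M;\Z)=\pi_2(M)$. In particular $S_\ell$ has even normal Euler number, and we add local cusps to make it framed.

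If we push the caps of $\C$ off the contractions, then $\C$ remains a Whitney system with the same body, and $S_\ell$ meets it only in $q_\ell$.
\end{construction}

\begin{lemma}\label{lem:start}
There are a Whitney system $\C$ of height $2$, and spheres $G'$ geometrically dual to $F$ and homotopic to $G$, such that $G'$ is disjoint from all of $\C$.
\end{lemma}

\begin{proof}
We alternate two steps, starting with $\C=\W$.

\emph{Step A. If $G$ misses the body of $\C$, then it can be made to miss the caps too.} Carry out Construction~\ref{con:S}, including the push off. Push every intersection of $G$ with a cap down to the base of the relevant $C_\ell$, and tube $G$ into parallel copies of $S_\ell$. This makes $G$ disjoint from $\C$. It changes neither $G\cap F$ nor the homotopy classes of the spheres in $G$.

\emph{Step B. If $G$ misses $\C$, then there is a Whitney system of height one greater whose body misses $G$.} At each double point of $\C$, push one sheet down the capped grope $C_\ell$ containing the other sheet. Remove the resulting intersections with the base of $C_\ell$ by tubing into disjoint parallel copies of a small Clifford torus $T_\ell$. In height $0$ no pushing down is needed. The caps become disjointly embedded orientable surfaces, with the correct framings since $T_\ell$ has trivial normal bundle. Together with the old body they form a new body, disjoint from $G$.

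All curves on the new surfaces are null-homotopic in $M$, as the tori lie in balls. Choose immersed discs bounded by symplectic bases. Remove their intersections with $F$ by tubing into $G$, and frame them by boundary twisting. Push their interior intersections with the new body down to the bases. Finally, tube into the framed spheres $S_\ell$ that Construction~\ref{con:S} provides for the new body; no push off is required here. This gives caps for the new body.

Performing Steps A, B, A, B, A proves the lemma.
\end{proof}

\subsection{Raising the height with a fixed set of labels}

The point of the next lemma is that $\Lambda$ does not depend on $n$.

\begin{lemma}\label{lem:key}
Suppose that every $H_i$ is co-good, and that $G$ is disjoint from some Whitney system of height $2$. Then there is a finite set $\Lambda\subseteq\pi$ such that, for every $n\geq2$, there is a lifted Whitney system of height $n$ whose body is disjoint from $G$ and whose labels lie in $\Lambda$.
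\end{lemma}

\begin{proof}
Each $H_i$ contains a normal subgroup of $\pi$ with good quotient. Let $N$ be the intersection of these subgroups. Then $\pi/N$ embeds in a finite product of good groups, so it is good.

Let $\wh\Sigma_i\to\Sigma_i$ be the connected cover corresponding to the kernel of $\pi_1(\Sigma_i)\to\pi$, and choose a lift $\wh f_i\colon\wh\Sigma_i\to\wt M$. This identifies the deck group of $\wh\Sigma_i$ with a conjugate of $H_i$, for which $\wh f_i$ is equivariant. Every conjugate of $H_i$ contains $N$, so
\begin{equation}\label{eq:equiv}
\gamma\cdot\wh f_i(z)=\wh f_i(\gamma\cdot z)\qquad\text{for all }\gamma\in N\text{ and }z\in\wh\Sigma_i.
\end{equation}
Let $p_i\in\Sigma_i$ be the point at which $f_i$ meets $g_i$. Choose $\wh p_i\in\wh\Sigma_i$ above it, and let $\wt g_i$ be the lift of $g_i$ through $\wh f_i(\wh p_i)$. Define $\Lambda$ to consist of $1$ and the labels of the lifted collection $\{\wt g_i\}$. This is a finite set.

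Now fix $n$. By Lemma~\ref{lem:normal}, applied in a neighbourhood of the given system that misses $G$, there is a Whitney system $\C=\{C_\ell\}$ of height $n$ that is disjoint from $G$, has pairwise disjoint members, and has labels in $N$. For each $\ell$, choose one of the two Whitney arcs of $W_\ell$, say $\alpha_\ell\subseteq\Sigma_{i(\ell)}$, and a lift $\wh\alpha_\ell\subseteq\wh\Sigma_{i(\ell)}$. Let $\wt C_\ell$ be the lift of $C_\ell$ whose boundary contains $\wh f_{i(\ell)}(\wh\alpha_\ell)$. We will change the caps in three steps, without moving the body. When discussing $C_\ell$ we write $i=i(\ell)$.

\emph{Step 1. Trade the double points for intersections with $F$.} Let $y,\bar y$ be the preimages of a double point of $C_\ell$, and put $\gamma=s(y)\in N$. Push the sheet containing $y$ down from $\bar y$ to the base of $C_\ell$. Push each resulting intersection with the base across the arc $\alpha_\ell$, which trades it for two intersections with $f_i$. In $\wt M$, the fingers of $\wt C_\ell$ travel down the translate $\gamma\wt C_\ell$. They end next to the arc
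\[
\gamma\cdot\wh f_i(\wh\alpha_\ell)=\wh f_i(\gamma\cdot\wh\alpha_\ell),
\]
where we have used \eqref{eq:equiv}.

Do this at every double point, along disjoint arcs. The interiors of the caps are now disjointly embedded and miss $G$ and the body. Each cap of $C_\ell$ meets $F$ in an even number of points, all on $f_i$. Moreover, \emph{each of these points lifts to an intersection of $\wt C_\ell$ with $\wh f_i$}.

\emph{Step 2. Lead all tubes to the same lift of the dual sphere.} Consider one of these intersections, and let $z\in\wh\Sigma_i$ be the corresponding point. The preimages of the Whitney arcs form a locally finite family of disjoint compact arcs in the interior of the connected surface $\wh\Sigma_i$. Their complement is therefore connected. Choose a path in this complement from $z$ to $\wh p_i$, and project it to $\Sigma_i$.

For each intersection point take a separate generic push-off of $g_i$. It meets $F$ once, near $p_i$, and we move the end of the projected path to that point. Put all the paths in general position, with interiors avoiding all the endpoints. Tube each cap into the chosen push-offs, using the normal circle bundle of $F$ over the paths. Where two strands of the paths cross, give the tubes different radii. The tubes are then disjointly embedded. If they are thin enough, they meet nothing else: the paths avoid the Whitney arcs, and hence the double points of $F$ and the boundaries of the bases.

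The new caps are disjoint from $F$. Their interiors are disjoint from the body, since $G$ is. By the choice of paths, every push-off of $g_i$ used in $C_\ell$ appears in $\wt C_\ell$ as a push-off of $\wt g_i$.

\emph{Step 3. Restore the framings.} Each cap has been tubed into an even number of copies of a single sphere. Its relative Euler number is therefore even, and we make it zero by adding local cusps.

We have obtained a lifted Whitney system of height $n$. Since the push-offs miss the caps produced in Step~1, its double points are of three kinds. Those near a double point of $G$ have the labels of that double point, by the last sentence of Step~2. Those between two push-offs of the same sheet of some $g_i$, which can occur when $g_i$ is not framed, have trivial labels for the same reason. The local cusps also have trivial labels. So all labels lie in $\Lambda$.
\end{proof}

\subsection{The Whitney trick}

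\begin{proposition}\label{prop:whitney}
Suppose that every $H_i$ is co-good. Then the circles $\partial W_\ell$ bound disjoint, flat, framed, embedded Whitney discs with interiors disjoint from $F$. These discs can be chosen disjoint from spheres that are geometrically dual to $F$ and homotopic to $G$.
\end{proposition}

\begin{proof}
Replace $G$ by the spheres of Lemma~\ref{lem:start}, and let $\Lambda$ be given by Lemma~\ref{lem:key}. Choose $n$ with $2|\Lambda|\leq2^n$. Take a lifted Whitney system of height $n+3$ with labels in $\Lambda$ and body disjoint from $G$. Apply Lemma~\ref{lem:pigeon} to the part above the first three stages. The outcome is a Whitney system $\C$ of height $3$, with body disjoint from $G$ and with trivial labels. Thus every loop in a regular neighbourhood of $\C$ is null-homotopic in $M$.

Let $B_1$ and $B_2$ be the first and second stages of $\C$. We claim that
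\begin{equation}\label{eq:pi1}
\pi_1\bigl(M\sm(F\cup B_1\cup B_2)\bigr)\longrightarrow\pi
\end{equation}
is injective. By general position its kernel is normally generated by meridians of the components of $F$, $B_1$ and $B_2$. The meridians of $F$ are null-homotopic in the complement by means of $G$. A small Clifford torus $T_\ell$ meets $F\cup B_1\cup B_2$ in just one point, on the base of $C_\ell$. It exhibits the meridian of that base as a commutator of meridians of $F$, so this meridian is trivial too.

Finally, consider the component of $B_2$ attached to a curve $a\subseteq B_1$. Let $b'\subseteq B_1$ be a parallel copy of the dual curve. The normal circle bundle of $B_1$ over $b'$ is a torus that meets $F\cup B_1\cup B_2$ in one point, on this component. So the meridian of the component is a commutator, one of whose entries is a meridian of $B_1$. This proves the claim.

Let $X$ be the exterior of $F\cup B_1$. The part of $\C$ above $B_1$ is a system of height $2$ in $X$, with bases $B_2$. By the injectivity of \eqref{eq:pi1}, all the images in Theorem~\ref{thm:CP} are trivial. That theorem provides flat, framed, embedded caps for $B_1$, whose interiors are disjoint from each other and from $F\cup B_1$.

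The spheres $G$ miss $B_1$. Make them transverse to the new caps, contract $B_1$, and push $G$ off. The contraction produces the required Whitney discs. The push off changes $G$ by finger moves in the complement of $F$, so it preserves geometric duality and the homotopy classes.
\end{proof}

\subsection{Proof of the surface embedding theorem}

We can now prove the main result, which we restate.

\begin{repSET}
Let $F$ be as in Convention~\ref{conv}. Suppose that every $H_i$ is co-good and that $F$ has algebraically dual spheres $G=\{g_i\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item Both $\mu(F)$ and $\km(F)$ vanish.
\item $F$ is regularly homotopic, relative to $\partial\Sigma$, to an embedding that has geometrically dual spheres in the classes $[g_i]\in\pi_2(M)$.
\end{enumerate}
\end{repSET}

\begin{proof}
That (ii) implies (i) follows from Theorem~\ref{thm:KPRT}\,(\ref{it:inv}). Assume (i). By Theorem~\ref{thm:KPRT}\,(\ref{it:inv}) and (\ref{it:casson}) we may assume that $G$ is geometrically dual to $F$. Since $\km(F)=0$, after finger moves on $F$ along arcs missing $G$ there are Whitney discs $\W$ as in the standing assumptions of this section. None of this changes the subgroups $H_i$. Perform Whitney moves on the discs given by Proposition~\ref{prop:whitney}. The result is an embedding, and the spheres from that proposition are geometrically dual to it.
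\end{proof}

\section{Examples and applications}\label{sec:applications}

Suppose that $M$ and $\Sigma$ are oriented and that $\Sigma$ is connected, with image $H\leq\pi$. The equivariant intersection number of $F$ with a sphere lies in $\Z[H\backslash\pi]$. The self-intersection number $\mu(F)$ lies in the quotient of $\Z[H\backslash\pi/H]$ by inversion \cite[Section~2]{KPRT}. When $H=\pi$ both groups are $\Z$. In that case a sphere with integral intersection number one is an algebraic dual, and $\mu(F)$ is the signed count of double points.

\begin{proof}[Proof of Corollary~\ref{cor:onto}]
By these remarks, $F$ has an algebraically dual sphere and $\mu(F)=0$. Homotopic generic immersions of an oriented connected surface in an oriented $4$-manifold are regularly homotopic if they have the same self-intersection number \cite[Sections~1.4 and~2.5]{KPRT}. So $F$ is homotopic to an embedding if and only if it is regularly homotopic to one. By Theorem~\ref{thm:SET} this happens exactly when $\km(F)=0$. Now apply Theorem~\ref{thm:KPRT}\,(\ref{it:t}).
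\end{proof}

\begin{proposition}\label{prop:onto}
Let $M$ be oriented, and suppose that $x\in H_2(M,K;\Z)$ has a dual sphere. If $x$ is represented by a $\pi_1$-surjective map of a connected oriented surface of genus $k$ with boundary $K$, then $\gtop(x)\leq k+1$. If in addition $x$ is not $s$-characteristic, then $\gtop(x)\leq k$.
\end{proposition}

\begin{proof}
Deform the map to a generic immersion $F$, and add local cusps so that $\mu(F)=0$. By Theorem~\ref{thm:KPRT}\,(\ref{it:torus}) and Theorem~\ref{thm:SET}, the connected sum of $F$ with an unknotted torus is homotopic to an embedding.

Let $a$ be a dual sphere, and suppose that $x\cdot b\not\equiv b\cdot b\pmod2$ for some $b\in\pi_2(M)$. If $a\cdot a$ is odd, then $b+(1-x\cdot b)a$ is a dual sphere with even square. So in any case there is a dual sphere with even square, and local cusps make it framed. Then $\km(F)=0$ by Theorem~\ref{thm:KPRT}\,(\ref{it:framed}), and $F$ itself is homotopic to an embedding.
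\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The first inequality is immediate. For the second, start with a singular surface of genus $\gsing(x)$ and add $r$ thin tubes, running along loops that generate $\pi$. This does not change the homology class, and it makes the map $\pi_1$-surjective. Apply Proposition~\ref{prop:onto}.
\end{proof}

\begin{example}\label{ex:sharp}
We show that the term $r$ in Theorem~\ref{thm:genus} is needed. Let
\[
M=\bigl(\natural^r\,S^1\times D^3\bigr)\#\CP^2,
\]
so that $\pi$ is free on generators $u_1,\dots,u_r$. Start with a small unknot in $\partial M$. For each $j$, send a finger around $u_j$ and push it through the knot. Inserting a half twist in a finger reverses the sign of this crossing change. We can therefore arrange that the resulting knot $K$ bounds an immersed disc $\Delta$ in a collar of $\partial M$ with exactly $r$ double points, all negative, with group elements $u_1^{\pm1},\dots,u_r^{\pm1}$.

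Put $x=[\Delta]+[\CP^1]$. Then $\CP^1$ is a dual sphere and $\gsing(x)=0$. We claim that $\gtop(x)\geq r$.

Suppose that an embedded surface $F$ of genus $k<r$ represents $x$. Capping it with $\Delta$ gives a map of a closed surface $P$ of genus $k$ to $M$. Cup products of classes in $H^1(M;\Z/2)$ vanish, since $\pi$ is free. So their pullbacks span an isotropic subspace of $H^1(P;\Z/2)$, which has dimension at most $k$. Hence some nonzero $\chi\in H^1(M;\Z/2)$ vanishes on $F$.

In the double cover determined by $\chi$, the surface $F$ has two disjoint lifts $F_1$ and $F_2$. Let $\Delta_j$ be the lift of $\Delta$ with the same boundary as $F_j$. The second homology of the cover is generated by the two lifts $E_1,E_2$ of $\CP^1$, so for some $c\in\Z$ we have
\[
[F_1]=[\Delta_1]+cE_1+(1-c)E_2,\qquad [F_2]=[\Delta_2]+(1-c)E_1+cE_2.
\]
Let $d\geq1$ be the number of generators $u_j$ with $\chi(u_j)\neq0$. Then $\Delta_1\cdot\Delta_2=-2d$, and
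\[
0=F_1\cdot F_2=-2d+2c(1-c)<0.
\]
This contradiction proves the claim.
\end{example}

Next we prove the corollaries on closed surfaces. We use Hopf's exact sequence
\begin{equation}\label{eq:hopf}
H_3(\pi;\Z)\longrightarrow\pi_2(M)\otimes_{\Z[\pi]}\Z\longrightarrow H_2(M;\Z)\longrightarrow H_2(\pi;\Z)\longrightarrow0.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:primitive}]
By \eqref{eq:hopf} every class is spherical, so $\gsing(x)=0$. By Poincar\'e duality a primitive class $x$ has intersection number one with some class, which is then a dual sphere. Apply Theorem~\ref{thm:genus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface-group}]
A surface representing $x$ maps to $R=K(\pi,1)$ with degree $n$. By Kneser's inequality \cite{Kn} its genus is at least $n(h-1)+1$. Conversely, a connected $n$-fold cyclic cover of $R$ has this genus. The covering map lifts to $M$ up to homotopy, because $M\to R$ is $2$-connected. By \eqref{eq:hopf} we can add a sphere to the lift so that it represents $x$. One tube makes it $\pi_1$-surjective, and Proposition~\ref{prop:onto} gives the upper bound.

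Let $n=1$. No tube is needed, so $\gtop(x)\in\{h,h+1\}$, and $\gtop(x)=h$ if $x$ is not $s$-characteristic. Any representative $R\to M$ of $x$ projects to a degree one self-map of $R$, which is homotopic to a homeomorphism. After reparametrisation, two representatives therefore agree on the $1$-skeleton up to homotopy. The obstruction to a homotopy between them lies in $H^2(R;\pi_2(M))\cong\pi_2(M)\otimes_{\Z[\pi]}\Z$, and it maps to the difference of their homology classes. As $H_3(\pi;\Z)=0$, it vanishes by \eqref{eq:hopf}. So $\gtop(x)=h$ if and only if the given $F$ is homotopic to an embedding.

By Corollary~\ref{cor:onto}, it remains to show that $F$ is $b$-characteristic when $x$ is $s$-characteristic. By \cite[Section~5]{KPRT} this means two things. The intersection form of $R$ must vanish on the boundaries of the classes in $H_2(M,R;\Z/2)$ represented by annuli and M\"obius bands, and a function $\Theta$ must vanish on those classes. This function depends only on the relative homology class, and on a sphere $b$ it takes the value $x\cdot b+b\cdot b\bmod 2$. Since $F$ induces an isomorphism on fundamental groups, every class in $H_2(M,R;\Z/2)$ comes from a sphere. Both conditions follow.
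\end{proof}

We finish with the two statements about surfaces with boundary.

\begin{proof}[Proof of Corollary~\ref{cor:DET}]
The spheres $g_j$ are algebraically dual to $F$ and have trivial intersection and self-intersection numbers. So tubing the discs into suitable $\Z[\pi]$-multiples of the $g_j$ arranges that $\mu(F)=0$, while preserving algebraic duality. Pair the double points by Whitney discs. To each disc of $F$ add $r$ orientation compatible tubes, along disjoint arcs that represent generators of $\pi$. Choose the arcs with ends away from the Whitney arcs and with interiors missing $F\cup G$.

The double points are still paired by Whitney discs, the framed spheres $g_j$ are still algebraically dual, and now $H_i=\pi$ for all $i$. The Kervaire--Milnor invariant vanishes by Theorem~\ref{thm:KPRT}\,(\ref{it:framed}), so Theorem~\ref{thm:SET} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
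Let $a$ be a primitive spherical class, and choose $y\in H_2(M;\Z)$ with $y\cdot a=1$. Given $K$, let $\Delta$ be a null-homotopy of $K$ in a collar of the boundary of $M\sm\mathring D^4$. The class $x=[\Delta]+y$ has $a$ as a dual sphere, and $\gsing(x)\leq\gsing(y)$. By Theorem~\ref{thm:genus},
\[
g_M(K)\leq\gsing(y)+r+1,
\]
where $r$ is the number of generators of $\pi$. This bound is independent of $K$. Under the second hypothesis we can take $y$ to be spherical, so that $\gsing(y)=0$.
\end{proof}

\end{document}
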